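\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\D}{\mathbb{D}}

\title{A short proof of Lukic's higher-order Szeg\H o theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the higher-order Szeg\H o theorem with which Lukic disproved a conjecture of Simon. A reflection symmetry reduces the problem to Verblunsky coefficients of period two, so the sum rule never has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on the unit circle whose support is infinite, and let $w(\theta)\frac{d\theta}{2\pi}$ be its absolutely continuous part. The monic orthogonal polynomials of $\mu$ satisfy
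\[
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n z^n\,\overline{\Phi_n(1/\bar z)},
\]
where the Verblunsky coefficients $\alpha=\{\alpha_n\}_{n=0}^\infty$ lie in the open unit disk $\D$; our general reference is \cite{OPUC1,OPUC2}. By Szeg\H o's theorem, $\log w$ is integrable exactly when $\alpha\in\ell^2$. Higher-order Szeg\H o theorems characterize its integrability against weights with zeros, as in the condition
\begin{equation}\label{1.1}
\int(1-\cos\theta)^2(1+\cos\theta)\log w(\theta)\frac{d\theta}{2\pi}>-\infty.
\end{equation}
Write $(Sx)_n=x_{n+1}$. A conjecture of Simon \cite[Section~2.8]{OPUC1} predicted that \eqref{1.1} holds exactly when $(S-1)^2(S+1)\alpha\in\ell^2$ and $\alpha\in\ell^6$. Lukic found that a further condition is needed.

\begin{thm}[{\cite[Theorem~1.3]{Lukic13}}]\label{T1.1}
Suppose that $(S^2-1)\alpha\in\ell^2$ and $\alpha\in\ell^6$. Then \eqref{1.1} holds if and only if $(S-1)^2\alpha\in\ell^4$.
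\end{thm}

\begin{cor}[\cite{Lukic13}]
The sequence $\alpha_n=\frac13(1+(-1)^n)(n+1)^{-1/4}$ satisfies Simon's conditions, but \eqref{1.1} fails for it.
\end{cor}

\begin{proof}
We have $\alpha_n=O(n^{-1/4})$ and $\alpha_{n+2}-\alpha_n=O(n^{-5/4})$, which gives Simon's conditions and the hypotheses of Theorem~\ref{T1.1}. For odd $n$, the $n$th entry of $(S-1)^2\alpha$ is $-\frac43(n+2)^{-1/4}$, so $(S-1)^2\alpha\notin\ell^4$.
\end{proof}

The proof in \cite{Lukic13} starts from an explicit sum rule for the integral in \eqref{1.1}, obtained from the moment formulas and the approximation theorem of Golinskii--Zlato\v s \cite{GZ}. It then regroups the summand by an identity whose auxiliary polynomials have up to fifteen terms each.

The proof given here uses none of this. We only need to know that the summand is \emph{some} smooth function of four consecutive coefficients, and that the sum does not change when the coefficients are read backwards. Taylor's formula then allows us to replace $\alpha$, near each site, by a sequence $a,b,a,b,\dots$. Such a sequence opens spectral gaps at $\theta=0$ and $\theta=\pi$, of lengths comparable to $|a+b|$ and $|a-b|$, and a gap of length $\varepsilon$ at a zero of order $2k$ of the weight costs $\varepsilon^{2k+2}$. This accounts for the exponents $6$ and $4$. The complete argument occupies Sections~\ref{S2} and~\ref{S3}, and the only facts it takes from the theory of orthogonal polynomials are the Schur algorithm and Geronimus' theorem.

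Since nothing is expanded, the orders of the zeros hardly matter. In Section~\ref{S4}, which is not needed for Theorem~\ref{T1.1}, we obtain the following extension.

\begin{thm}\label{T1.3}
Let $p,q\ge0$ be integers, not both zero, and suppose that $(S^2-1)\alpha\in\ell^2$. Then
\begin{equation}\label{1.2}
\int(1-\cos\theta)^p(1+\cos\theta)^q\log w(\theta)\frac{d\theta}{2\pi}>-\infty
\end{equation}
holds if and only if $(S+1)\alpha\in\ell^{2p+2}$ and $(S-1)\alpha\in\ell^{2q+2}$.
\end{thm}

The closest earlier work is a second paper of Lukic \cite{Lukic16}, which proves the case $q=0$ for $(S-1)\alpha\in\ell^2$. The idea of freezing slowly varying coefficients, at the price of telescoping terms and squared differences, comes from there. In \cite{Lukic16} it is applied monomial by monomial to the formula of \cite{GZ}, with period one, and the exponent is found by a separate spectral analysis of test sequences. What we add is the use of reflection to freeze the coefficients, and the direct evaluation of the frozen summand.

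Our other tools are familiar. Lemma~\ref{L2.1} follows the scheme of step-by-step sum rules and semicontinuity due to Killip--Simon \cite{KS}, applied to a weighted form of the integral in Boyd's theorem \cite{Boyd}. Sum rules for general polynomial weights appear in \cite{NPVY,DK,GZ,BSZ}. Lemma~\ref{L2.3} uses the discriminant of a periodic sequence \cite[Chapter~11]{OPUC2}, and Lyapunov exponents of frozen coefficients were used to estimate spectral densities by Kreimer--Last--Simon \cite{KLS}.

Much less is known without the hypothesis $(S^2-1)\alpha\in\ell^2$, and we do not address that problem. Lukic \cite{Lukic13} proposed a modified conjecture, in which each critical point carries its own exponent, as in Theorem~\ref{T1.3}. Breuer--Simon--Zeitouni \cite{BSZ} proved its sufficiency half for \eqref{1.1} and real $\alpha$; see \cite{Yan18,Du} for other algebraic approaches. A proof of the full conjecture was announced in \cite{Piao}, but Yan \cite{Yan26} has since given a counterexample with critical points $0$ and $\pi/2$.

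\section{Schur functions}\label{S2}

Put $m=p+q$ and $d\sigma=(1-\cos\theta)^p(1+\cos\theta)^q\frac{d\theta}{2\pi}$. For Theorem~\ref{T1.1}, take $p=2$, $q=1$, $m=3$. We identify a finite sequence with its extension by zeros.

We use two classical facts \cite[Sections~1.3 and~3.1]{OPUC1}. First, the Schur algorithm assigns to each $x\in\D^\infty$ an analytic function $f_x:\D\to\D$ in such a way that
\begin{equation}\label{2.1}
f_x=\frac{x_0+zf_{Sx}}{1+\bar x_0zf_{Sx}}.
\end{equation}
By induction, the $k$th Taylor coefficient of $f_x$ is a polynomial in $x_0,\dots,x_k$ and their conjugates, and $f_x=0$ for $x=0$. Second, Geronimus' theorem gives $w=(1-|f_\alpha|^2)/|1-zf_\alpha|^2$ for a.e.\ $z=e^{i\theta}$. Since $1-zf_\alpha$ is a nonzero bounded analytic function, $\log|1-zf_\alpha|$ is integrable. Hence \eqref{1.2} is equivalent to $Y(\alpha)<\infty$, where
\[
Y(x)=-\int\log(1-|f_x|^2)\,d\sigma\in[0,\infty].
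\]

With $\rho(a)=\sqrt{1-|a|^2}$, define
\[
\lambda_x=\frac{1+\bar x_0zf_{Sx}}{\rho(x_0)},\qquad
H(a)=\frac1{\rho(a)}\begin{pmatrix}1&a\\ \bar a&1\end{pmatrix},\qquad
D=\begin{pmatrix}z&0\\0&1\end{pmatrix}.
\]
Then \eqref{2.1} gives
\begin{equation}\label{2.2}
H(x_0)D\binom{f_{Sx}}{1}=\lambda_x\binom{f_x}{1},\qquad
|\lambda_x|^2(1-|f_x|^2)=1-|zf_{Sx}|^2.
\end{equation}
Integrating the logarithm of the second identity, we get
\begin{equation}\label{2.3}
Y(x)=T(x)+Y(Sx),\qquad\text{where } T(x)=\int\log|\lambda_x|^2\,d\sigma.
\end{equation}
The function $\log\lambda_x$ is bounded and analytic, and the density of $\sigma$ is a trigonometric polynomial of degree $m$. So $T(x)$ is a fixed real-linear function of the Taylor coefficients of $\log\lambda_x$ of order at most $m$. Therefore \emph{$T(x)=T(x_0,\dots,x_m)$ is a smooth function on $\D^{m+1}$}. For a finite sequence, \eqref{2.3} yields
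\begin{equation}\label{2.4}
Y(x_0,\dots,x_N)=\sum_{n=0}^N T(x_n,\dots,x_{n+m}).
\end{equation}

\begin{lemma}\label{L2.1}
If $\sup_n|\alpha_n|<1$, then \eqref{1.2} holds if and only if the numbers $Y_N=Y(\alpha_0,\dots,\alpha_N)$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{2.3} and $Y\ge0$, we have $Y(\alpha)\ge\sum_{n=0}^NT(S^n\alpha)$. This sum differs from $Y_N$ only in its last $m$ terms, so $Y(\alpha)\ge Y_N-O(1)$.

Conversely, the functions $f_{(\alpha_0,\dots,\alpha_N)}$ are bounded by $1$, and their Taylor coefficients converge to those of $f_\alpha$. Thus they converge weakly to $f_\alpha$ in every $L^{2k}(\sigma)$. Since $Y(x)=\sum_{k\ge1}\frac1k\int|f_x|^{2k}d\sigma$ and norms are weakly lower semicontinuous, Fatou's lemma gives $Y(\alpha)\le\liminf Y_N$.
\end{proof}

\begin{lemma}\label{L2.2}
$Y(x_0,\dots,x_N)=Y(x_N,\dots,x_0)$.
\end{lemma}

\begin{proof}
Let $x=(x_0,\dots,x_N)$ and $e=\binom01$, so that $De=e$. By \eqref{2.2} and \eqref{2.3}, $Y(x)=\int\log|B|^2d\sigma$, where
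\[
B(z)=\lambda_x\lambda_{Sx}\cdots\lambda_{S^Nx}=e^*H(x_0)DH(x_1)\cdots DH(x_N)e.
\]
The matrices $H(x_n)$ are Hermitian. Taking adjoints shows that reversing $x$ replaces $B(z)$ by $\overline{B(\bar z)}$, and $\sigma$ is invariant under $z\mapsto\bar z$.
\end{proof}

The last lemma evaluates $T$ over one period of an alternating sequence. Set
\[
\Gamma(a,b)=T(a,b,a,b,\dots)+T(b,a,b,a,\dots).
\]

\begin{lemma}\label{L2.3}
For $|a|,|b|\le R<1$,
\[
\Gamma(a,b)\asymp|a+b|^{2p+2}+|a-b|^{2q+2},
\]
where $\asymp$ denotes upper and lower bounds with positive constants depending only on $R,p,q$.
\end{lemma}

\begin{proof}
Let $x=(a,b,a,b,\dots)$ and $\lambda=\lambda_x\lambda_{Sx}$, so $\Gamma(a,b)=\int\log|\lambda|^2d\sigma$. Apply \eqref{2.2} twice, using $S^2x=x$. The first identity shows that $\lambda$ is an eigenvalue of $H(a)DH(b)D$. The second gives $|\lambda|^2(1-|f_x|^2)\ge1-|f_x|^2$ in $\D$, so $|\lambda|\ge1$. The matrix has determinant $z^2$ and trace $(z^2+2z\Re a\bar b+1)/r$, where $r=\rho(a)\rho(b)\asymp1$. Hence, for a.e.\ $z=e^{i\theta}$,
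\[
\frac\lambda z+\frac z\lambda=2\Delta,\qquad \Delta=\frac{\cos\theta+\Re a\bar b}{r}.
\]
It follows that $\log|\lambda|=0$ where $|\Delta|\le1$, and that elsewhere
\[
\log|\lambda|=\arccosh|\Delta|\asymp(|\Delta|-1)^{1/2}.
\]
Now $r(\pm\Delta-1)=g_\pm-(1\mp\cos\theta)$, where
\[
g_\pm=1-r\pm\Re a\bar b=\tfrac12|a\pm b|^2+\tfrac12(\rho(a)-\rho(b))^2\asymp|a\pm b|^2,
\]
because $|\rho(a)-\rho(b)|\le C_R\bigl||a|-|b|\bigr|\le C_R|a\pm b|$. So the set where $\pm\Delta>1$ is the arc on which $t=1\mp\cos\theta$ is less than $g_\pm$. There $2-t\asymp1$, since $g_\pm\le g_++g_-=2-2r$. As $|d\theta|=dt/\sqrt{t(2-t)}$, we obtain
\[
\Gamma(a,b)\asymp\int_0^{g_+}\!\sqrt{g_+-t}\;t^{p-\frac12}dt+\int_0^{g_-}\!\sqrt{g_--t}\;t^{q-\frac12}dt
\asymp g_+^{p+1}+g_-^{q+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T1.1}}\label{S3}

Here $m=3$. Since $\alpha\in\ell^6$, we have $R=\sup_n|\alpha_n|<1$. All arguments below lie in the closed disk of radius $R$, where $T$ and its derivatives are bounded, so the error terms are uniform. Symmetrize $T$ by setting
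\[
U(a,b,c,d)=T(a,b,c,d)+T(d,c,b,a).
\]
By Lemma~\ref{L2.2} and \eqref{2.4},
\begin{equation}\label{3.1}
2Y_N=\sum_{n=0}^{N-3}U(\alpha_n,\alpha_{n+1},\alpha_{n+2},\alpha_{n+3})+O(1).
\end{equation}

We expand $U(a,b,c,d)$ about the point $(c,b,c,b)$, where its value is $\Gamma(b,c)$. Let $L_{b,c}:\mathbb{C}\to\mathbb{R}$ be the real-linear differential of $U$ in its first variable at this point. Since $U(c,b,c,d)=U(d,c,b,c)$, the differential in the last variable is $L_{c,b}$, and $L_{c,b}=L_{c,d}+O(|d-b|)$ by smoothness. Taylor's formula therefore gives
\[
U(a,b,c,d)=\Gamma(b,c)-L_{b,c}(c-a)+L_{c,d}(d-b)+O(|c-a|^2+|d-b|^2).
\]
Insert this in \eqref{3.1}. The linear terms become $-I_n+I_{n+1}$, where $I_n=L_{\alpha_{n+1},\alpha_{n+2}}(\alpha_{n+2}-\alpha_n)$ is bounded, so they telescope. The errors are summable because $(S^2-1)\alpha\in\ell^2$. Thus
\begin{equation}\label{3.2}
2Y_N=\sum_{n=0}^{N-1}\Gamma(\alpha_n,\alpha_{n+1})+O(1).
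\end{equation}

By \eqref{3.2} and Lemmas~\ref{L2.1} and~\ref{L2.3}, \eqref{1.1} holds if and only if $(S+1)\alpha\in\ell^6$ and $(S-1)\alpha\in\ell^4$. The first condition follows from $\alpha\in\ell^6$. The second is equivalent to $(S-1)^2\alpha\in\ell^4$, because
\[
2(S-1)\alpha+(S-1)^2\alpha=(S^2-1)\alpha\in\ell^2\subset\ell^4.
\]
Theorem~\ref{T1.1} is proved. \qed

\section{Proof of Theorem~\ref{T1.3}}\label{S4}

Each side of the equivalence implies $\alpha_n\to0$. For \eqref{1.2}, this is Rakhmanov's theorem \cite[Chapter~9]{OPUC2}, which says that $\alpha_n\to0$ whenever $w>0$ a.e. For the other side, use $2=(S+1)-(S-1)$. So we may assume $R=\sup_n|\alpha_n|<1$, and by Lemmas~\ref{L2.1} and~\ref{L2.3} it suffices to prove \eqref{3.2} for general $m$.

For $k\ge m$, consider the two palindromes in
\[
G=Y(y_k,\dots,y_1,y_0,y_1,\dots,y_k)-Y(y_k,\dots,y_2,y_1,y_2,\dots,y_k).
\]
By \eqref{2.4}, each term is a sum of $T$ over blocks of $m+1$ consecutive entries. The blocks lying within $(y_k,\dots,y_1)$ or within $(y_1,\dots,y_k,0,0,\dots)$ occur in both sums and cancel. What remains is a smooth function $G(y_0,\dots,y_m)$ that does not depend on $k$.

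Take $k=2m$ and look at a point where $y_j=y_{j-2}$ for all $j\ge2$. The second palindrome is then the first with two initial entries removed, so $G=\Gamma(y_0,y_1)$ by \eqref{2.3}. Moreover, the differential of $G$ in $y_j$ vanishes there for $2\le j\le m$. Indeed, $y_j$ occurs twice in each palindrome. By \eqref{2.4}, the contribution of an occurrence to the differential is determined by its value and its $m$ neighbors on each side, and these data are the same for all four occurrences. Hence the four contributions cancel. Taylor's formula in $y_2,\dots,y_m$ now gives, for all $y$ with $|y_j|\le R$,
\begin{equation}\label{4.1}
G(y_0,\dots,y_m)=\Gamma(y_0,y_1)+O\Bigl(\sum_{j=2}^m|y_j-y_{j-2}|^2\Bigr).
\end{equation}

Let $P_N=Y(\alpha_0,\dots,\alpha_{N-1},\alpha_N,\alpha_{N-1},\dots,\alpha_0)$. By \eqref{2.4} and Lemma~\ref{L2.2}, $P_N=2Y_N+O(1)$. On the other hand, $P_n-P_{n-1}=G(\alpha_n,\dots,\alpha_{n-m})$ for $n\ge m$. Summing over $n$ and using \eqref{4.1} and $(S^2-1)\alpha\in\ell^2$, we obtain \eqref{3.2}. \qed

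\end{document}
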